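\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\setlist[enumerate,1]{leftmargin=.4in,label=(\alph*)}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{lemma}{Lemma}[subsection]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\newtheorem{theoremintro}{Theorem}

\newcommand{\F}{\mathbb F}
\newcommand{\KK}{\mathbb K}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\g}{\mathfrak g}
\newcommand{\B}{\mathcal B}
\newcommand{\aI}{\widehat I}
\newcommand{\aQ}{\widehat{\mathsf Q}}
\newcommand{\QX}{\mathsf Q_X}
\newcommand{\Pl}{\mathsf P}
\newcommand{\al}{\alpha}
\newcommand{\la}{\lambda}
\newcommand{\Up}{\Upsilon}
\newcommand{\ten}{\otimes}
\newcommand{\bR}{\mathbf R}
\newcommand{\bK}{\mathbf K}
\newcommand{\cK}{\mathcal K}
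\newcommand{\lau}[1]{(\!(#1)\!)}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ad}{Ad}

\title{Trigonometric K-matrices via Schur's lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Appel and Vlaar showed that a quantum affine symmetric pair attaches a rational solution of the generalized reflection equation to each irreducible finite-dimensional module.
We give a short proof of this theorem, for all generalized Satake diagrams and all parameters, which assumes nothing from the theory of universal K-matrices.
Existence comes from a single commutator identity.
Uniqueness and the reflection equation come from an $\mathfrak{sl}_2$ argument, which shows that a generically shifted module gains no endomorphisms when restricted to the coideal subalgebra.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
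\tableofcontents

\section{Introduction}

\subsection{}
Integrable boundary conditions are governed by the reflection equation of Cherednik and Sklyanin \cite{Che84,Skl88}.
Let $U=U_q(\widehat\g)$ be an untwisted quantum affine algebra, $\psi$ an automorphism of $U$, and $V,W$ irreducible finite-dimensional $U$-modules.
We are concerned with the generalized form \cite{Che92} of the equation,
\begin{equation}\label{eq:RE}
\begin{aligned}
&\bR_{W^\psi V^\psi}(\tfrac wz)_{21}\,(1\ten\bK_W(w))\,\bR_{V^\psi W}(zw)\,(\bK_V(z)\ten1)\\
&\qquad=(\bK_V(z)\ten1)\,\bR_{W^\psi V}(zw)_{21}\,(1\ten\bK_W(w))\,\bR_{VW}(\tfrac wz),
\end{aligned}
\end{equation}
where $\bR$ is the normalized R-matrix and $V^\psi$ is the pullback of $V$.
Rational solutions $\bK$ are called trigonometric K-matrices.

\subsection{}
Let $\B=U_q(\mathfrak k)\subset U$ be a quantum symmetric pair (QSP) subalgebra and $\psi$ a twisting operator for it (see Sections~\ref{ss:qsp} and \ref{ss:twist}).
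Our aim is a new proof of the main theorem of Appel and Vlaar \cite[Thm.~2 and Thm.~5.1.2]{AV}.

\begin{theoremintro}\label{thm:intro}
For every irreducible finite-dimensional $U$-module $V$, the $\B$-intertwiners $V(z)\to V^\psi(z^{-1})$ form a one-dimensional space.
It is spanned by a polynomial operator $\bK_V(z)$, of which the spectral K-matrix is a scalar multiple.
These operators satisfy \eqref{eq:RE}.
\end{theoremintro}

\subsection{}
The proof in \cite{AV} has three substantial inputs.
The first is the existence of the quasi-K-matrix \cite{BW18,BK19,AV22}.
It depends on the \emph{fundamental lemma} of quantum symmetric pairs, conjectured in \cite{BK15} and proved with canonical bases in \cite{BW21}.
Kolb and Yakimov \cite{KY26} have recently reproved both results through a theory of short star products.
The second input is the coproduct identity for the universal K-matrix \cite{AV22}, which gives the reflection equation.
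The third is the irreducibility of $V$ over the Borel subalgebra \cite{Bow07,HJ12}.
It is strengthened in \cite{AV} by a further induction, and gives uniqueness.

We use none of these results.
We quote only basic facts on quantum groups and R-matrices, and the definition and coideal property of $\B$.

\subsection{}
For existence, we follow the recursive scheme of Bao--Wang and Balagovi\'c--Kolb, in the form given in \cite[Sec.~7]{AV22}.
The reduction to a compatibility condition and a check on Serre elements is that of \cite[Sec.~6]{BK19}.
The compatibility condition is where the fundamental lemma normally enters.
We observe that it follows at once by applying the quantum pseudo-involution to one $q$-commutator (Lemma~\ref{lem:key}).
A reversal symmetry then lets us treat all parameters together.

\subsection{}
The other two inputs are replaced by the following statement (Proposition~\ref{prop:rigid}).

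\begin{theoremintro}\label{thm:intro-rigid}
For any finite-dimensional $U$-module $L$, every $\B$-endomorphism of $L(z)$ is a $U$-endomorphism.
\end{theoremintro}

Its proof takes a paragraph.
As in \cite[Sec.~6]{AV}, we let the generators of $\B$ degenerate to the $F_i$.
We then use that an antidominant weight of level zero vanishes.

The case $L=V$ gives uniqueness.
The case $L=V\ten W(w/z)$ shows that the two sides of \eqref{eq:RE} are proportional, and the factor is found from a determinant and a limit.
This use of Schur's lemma goes back to Jimbo \cite{Jim86} for the Yang--Baxter equation, and was proposed for the reflection equation in \cite{DG02,DM03}.
It has been applied by proving irreducibility of the tensor product over $\B$ in particular cases, see, e.g., \cite{KOY19}.
Theorem~\ref{thm:intro-rigid} makes it available in general.

\subsection{}
Generic irreducibility over $\B$ \cite[Thm.~3]{AV} is no longer needed, but the same idea proves it quickly, and we include it.
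The coproduct identity and the formal reflection equation on reducible modules \cite[Thm.~4.2.1]{AV} are bypassed, and we do not reprove them.

\subsection{Outline}
Section~\ref{s:affine} collects the background on $U$.
Section~\ref{s:qsp} introduces $\B$ and proves the commutator identity.
The intertwiner is constructed in Section~\ref{s:spectral}, and Theorem~\ref{thm:intro} is proved in Section~\ref{s:trig}.
Section~\ref{s:irr}, on irreducibility, is a complement.

\section{Quantum affine algebras and normalized R-matrices}\label{s:affine}

This section fixes conventions, which agree with those of \cite{AV}, and states the standard results that we use.

\subsection{The quantum affine algebra}
Let $\g$ be a complex simple Lie algebra and $(a_{ij})_{i,j\in\aI}$ its extended Cartan matrix.
Let $\aQ$ and $\aQ^\vee$ be the lattices with bases $\al_i$ and $h_i$, where $\al_j(h_i)=a_{ij}$.
Let $(\al_i,\al_j)=\epsilon_ia_{ij}$ be a symmetrization by positive integers $\epsilon_i$.
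The null root $\delta\in\aQ$ and the central element $c\in\aQ^\vee$ have strictly positive coordinates.

Set $\F=\overline{\mathbb C(q)}$ and $q_i=q^{\epsilon_i}$, and fix compatible powers $q^r\in\F$ for $r\in\Q$.
The Drinfeld--Jimbo algebra $U$ over $\F$ has generators $E_i,F_i,K_h$ ($i\in\aI$, $h\in\aQ^\vee$).
We put $K_i=K_{\epsilon_ih_i}$, and $K_\mu=\prod K_i^{m_i}$ for $\mu=\sum m_i\al_i$.
We have $[E_i,F_j]=\delta_{ij}(K_i-K_i^{-1})/(q_i-q_i^{-1})$ and
\[
\Delta(E_i)=E_i\ten1+K_i\ten E_i,\quad \Delta(F_i)=F_i\ten K_i^{-1}+1\ten F_i,\quad \Delta(K_h)=K_h\ten K_h .
\]
The algebra $U$ is $\aQ$-graded, and $U^+$, $U^-$ are the subalgebras generated by the $E_i$ and the $F_i$, respectively.
The Chevalley involution $\omega$ sends $E_i,F_i,K_h$ to $-F_i,-E_i,K_{-h}$ and reverses the coproduct.
We write $T_i$ for Lusztig's automorphism $T''_{i,1}$.

\subsection{Skew derivations}
Linear maps $\ell_i,r_i\colon U^+\to U^+$ of degree $-\al_i$ are defined by
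\begin{equation}\label{eq:comm}
[x,F_i]=K_i\,\ell_i(x)-r_i(x)K_i^{-1},
\end{equation}
see \cite[3.1.6]{Lus94}. They satisfy
\begin{equation}\label{eq:leibniz}
\ell_i(xy)=\ell_i(x)y+K_i^{-1}xK_i\,\ell_i(y),\qquad r_i(xy)=x\,r_i(y)+r_i(x)K_i^{-1}yK_i .
\end{equation}
Let $\mathcal F$ be the free algebra on letters $f_i$ of degree $\al_i$, and $\mathcal I$ the ideal generated by the Serre elements
\[
\mathsf S_{ij}=\sum_{p=0}^m(-1)^p\binom mp_{q_i}f_i^{m-p}f_jf_i^p\qquad(i\ne j,\ m=1-a_{ij}).
\]
We need three facts from \cite{Lus94}.
\begin{enumerate}[label=(L\arabic*)]
\item\label{L1} There is a graded pairing of $U^+$ with $\mathcal F$ such that $\langle1,1\rangle=1$, $\langle x,f_iy\rangle=\langle\ell_i(x),y\rangle$ and $\langle x,yf_i\rangle=\langle r_i(x),y\rangle$.
It identifies $U^+_\mu$ with the dual of $(\mathcal F/\mathcal I)_\mu$ \cite[1.2.13, 33.1.3, with $v=q^{-1}$]{Lus94}.
\item\label{L2} Let $x\in U^+$. If $T_i^{-1}(x)\in U^+$ then $\ell_i(x)=0$, and if $T_i(x)\in U^+$ then $r_i(x)=0$ \cite[38.1.6]{Lus94}.
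\item\label{L3} An element of $U$ which kills all integrable modules is zero \cite[3.5.4]{Lus94}.
\end{enumerate}
The next lemma serves for both existence and uniqueness.

\begin{lemma}\label{lem:sl2}
Let $T\ne0$ be a linear operator on an integrable $U$-module which commutes with $F_i$ and raises $h_i$-weights by $m\geqslant0$.
Then $m=0$ and $T$ commutes with $E_i$.
\end{lemma}

\begin{proof}
The module is spanned by strings $v,F_iv,\dots,F_i^nv$, where $v$ has $h_i$-weight $n$ and $E_iv=0$.
The vector $Tv$ has weight $n+m$ and is killed by $F_i^{n+1}$.
If $m>0$, this forces $Tv=0$ for every string, so $T=0$.
If $m=0$, it forces $E_iTv=0$, so $T$ commutes with $E_i$ on every string.
\end{proof}

\subsection{Modules and grading shifts}\label{ss:shifts}
Unless stated otherwise, a \emph{module} is a finite-dimensional $U$-module of type $\mathbf 1$, over $\F$ or over a specified extension $\KK$.
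Its weights have level zero, i.e., they lie in the weight lattice of $\g$,
\[
\Pl=\{\la\in\Hom(\aQ^\vee,\Z)\mid\la(c)=0\}.
\]
The map $\aQ\to\Pl$ has kernel $\Z\delta$, and $(\cdot,\cdot)$ induces a $\Q$-valued form on $\Pl$.

A character $t\colon\aQ\to\KK^\times$ defines a Hopf automorphism $\Ad(t)$, equal to $t(\mu)$ in degree $\mu$.
For any module $M$ over $\KK$,
\begin{equation}\label{eq:inner}
M^{\Ad(t)}\simeq M\qquad\text{if }t(\delta)=1.
\end{equation}
Indeed, there is then a function $\tilde t\colon\Pl\to\KK^\times$ with $\tilde t(\la+\mu)=\tilde t(\la)t(\mu)$ for $\mu\in\aQ$, and the corresponding diagonal operator is an isomorphism.

A \emph{grading} is a nonzero homomorphism $s\colon\aQ\to\Z$ with all $s(\al_i)\geqslant0$.
Its shift $\Sigma_z$ is multiplication by $z^{s(\mu)}$ in degree $\mu$.
We write $M(z)=M_s(z)$ for the pullback by $\Sigma_z$, taken over a field containing $z$.
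By \eqref{eq:inner}, any two gradings are related by
\begin{equation}\label{eq:regrade}
M_s(z^{s'(\delta)})\simeq M_{s'}(z^{s(\delta)}).
\end{equation}
If $U_\mu^+$ acts nontrivially on $M$, then $\mu$ lies in one of finitely many cosets of $\Z\delta$.
Since $s(\delta)>0$, every series in $\prod_\mu U^+_\mu$ acts on $M(z)$ by an element of $\End(M)[[z]]$.

\subsection{Normalized R-matrices}\label{ss:R}
Let $V,W$ be irreducible modules and $u$ an indeterminate.
\begin{enumerate}[label=(R\arabic*)]
\item\label{R1} As a $U_q(\g)$-module, $V$ has a greatest weight $\la_V$, of multiplicity one \cite[Sec.~12.2]{CP95}.
\item\label{R2} The endomorphisms of $V\ten W(u)$ are scalars.
This follows from \ref{R1} and the irreducibility of this module \cite{KS95,Cha02}.
By \eqref{eq:regrade}, it holds for every grading.
\item\label{R3} The universal R-matrix has the form $q^\Omega\sum_\nu\Xi_\nu$, where $\Xi_\nu\in U^-_{-\nu}\ten U^+_\nu$, $\Xi_0=1$, and $q^\Omega$ acts as $q^{(\la,\la')}$ on $V_\la\ten W_{\la'}$.
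On $V\ten W(u)$ it gives an invertible series $R_{VW}(u)$ intertwining $\Delta$ with $\Delta^{\rm op}$ \cite{Dri86,FR92}.
\end{enumerate}
Let $f_{VW}(u)$ be the eigenvalue of $R_{VW}(u)$ on $V_{\la_V}\ten W_{\la_W}$.
The normalized R-matrix $\bR_{VW}(u)=f_{VW}(u)^{-1}R_{VW}(u)$ is the only intertwiner of $\Delta$ with $\Delta^{\rm op}$ which is the identity on this line, and so it is rational in $u$.
The same characterization defines $\bR_{MN}$ whenever $M\simeq V(x)$ and $N\simeq W(y)$ with $y/x$ transcendental over $\F$.
It is compatible with isomorphisms, and $\bR_{V(x)W(y)}=\bR_{VW}(y/x)$.

We check that the normalization does not depend on the Weyl chamber.
Let $\eta\colon\Pl\to\mathbb R$ be an injective homomorphism.
Call a nonzero weight vector \emph{$\eta$-top} if its weight maximizes $\eta$ among the weights of the module.

\begin{lemma}\label{lem:top}
If $v\in M$ and $v'\in N$ are $\eta$-top, then $\bR_{MN}$ fixes $v\ten v'$.
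\end{lemma}

\begin{proof}
The two weights are $y\la_V$ and $y\la_W$ for one element $y$ of the Weyl group of $\g$, and they have multiplicity one.
We induct on the length of $y$, the case $y=1$ being the definition.
If $s_iy>y$, then $E_i$ kills $v$ and $v'$. Let $m,n$ be their $h_i$-weights.
The divided power $F_i^{(m+n)}$, acting through either $\Delta$ or $\Delta^{\rm op}$, sends $v\ten v'$ to $F_i^{(m)}v\ten F_i^{(n)}v'$.
So the claim passes from $y$ to $s_iy$.
\end{proof}

\section{Quantum symmetric pairs}\label{s:qsp}

In this section we write the generators of a QSP subalgebra in a symmetric form, and prove the identity on which the existence of K-matrices rests.

\subsection{Satake diagrams and pseudo-involutions}\label{ss:satake}
Fix a \emph{generalized Satake diagram} $(X,\tau)$ \cite{RV20}.
Thus $X\subsetneq\aI$, and $\tau$ is an involutive diagram automorphism preserving $X$, subject to two conditions.
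Here $w_X$ is the longest element of the Weyl group of $X$.
\begin{enumerate}[label=(S\arabic*)]
\item $w_X(\al_k)=-\al_{\tau k}$ for $k\in X$.
\item\label{S2} If $i\notin X$ and $\tau i=i$, the component of $i$ in $X\cup\{i\}$ is not of type $\mathsf A_2$.
\end{enumerate}
The involution $\theta=-w_X\tau$ acts on $\aQ$, $\aQ^\vee$ and $\Pl$, and preserves the form.
It fixes $\QX=\sum_{k\in X}\Z\al_k$ pointwise.
Since $\al_i+\theta\al_{\tau i}$ lies in $\QX$, it is fixed by $\theta$, that is,
\begin{equation}\label{eq:fixed}
\theta(\al_i-\al_{\tau i})=\al_i-\al_{\tau i}.
\end{equation}

Let $\rho_X$ be the half-sum of the positive roots of $X$, and $\xi(\la)=q^{(\theta\la,\la)/2+(\la,\rho_X)}$.
Conjugation by the diagonal operator $\xi$ is the automorphism $\Ad(\xi)$ of $U$ which sends $x\in U_\mu$ to $\xi(\mu)xK_{\theta\mu}$.
With $T_X=T_{w_X}$, the \emph{quantum pseudo-involution} is
\[
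\theta_q=\Ad(\xi)\circ T_X\circ\omega\circ\tau .
\]
It sends $K_h$ to $K_{\theta h}$ and $U_\mu$ to $U_{\theta\mu}$.
It fixes $E_k$ and $F_k$ for $k\in X$, because $T_X(E_{\tau k})=-F_kK_k$ and $T_X(F_{\tau k})=-K_k^{-1}E_k$ \cite[Lem.~3.4]{Kol14}.

\subsection{QSP subalgebras}\label{ss:qsp}
Let $X^\perp=\{i\in\aI\mid a_{ik}=0\text{ for all }k\in X\}$, and let $I_{\sf ns}$ be the set of its $\tau$-fixed nodes.
Choose parameters $\gamma_i\in\F^\times$ and $\sigma_i\in\F$ such that
\begin{enumerate}[label=(P\arabic*)]
\item\label{P1} $\gamma_k=1$ for $k\in X$, and $\gamma_i=\gamma_{\tau i}$ if $i\in X^\perp$ and $a_{i,\tau i}=0$;
\item\label{P2} $\sigma_j=0$ unless $j\in I_{\sf ns}$ and $a_{ij}$ is even for all $i\in I_{\sf ns}$.
\end{enumerate}
The \emph{QSP subalgebra} $\B$ is generated by $U_X^+=\langle E_k\mid k\in X\rangle$, the $K_h$ with $\theta h=h$, and
\[
B_k=F_k\quad(k\in X),\qquad B_i=F_i+\gamma_i\theta_q(F_i)+\sigma_iK_i^{-1}\quad(i\notin X).
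\]
It is a right coideal: $\Delta(\B)\subset\B\ten U$ (\cite[Prop.~5.2]{Kol14}, \cite{RV20}).

Regard $\gamma$ as a character of $\aQ$ and set
\[
\phi=\Ad(\gamma)\circ\theta_q^{-1}.
\]
Then $\phi(K_h)=K_{\theta h}$, and $\phi$ fixes $E_k$ and $F_k$ for $k\in X$.
On homogeneous elements, $\omega$ commutes with $T_X$ up to scalars \cite[37.2.4]{Lus94}.
So for $i\notin X$ the definition of $\theta_q$ gives
\[
\phi(F_i)=K_iC_i^\circ,\qquad\phi^{-1}(F_i)=\gamma_i\theta_q(F_i)=D_i^\circ K_i^{-1},
\]
where $C_i^\circ$ and $D_i^\circ$ are multiples of $T_X^{-1}(E_{\tau i})$ and $T_X(E_{\tau i})$, respectively.
Both have degree $-\theta\al_i\in\al_{\tau i}+\QX$, and they lie in $U^+$ by \cite[40.1.2]{Lus94}.
We need the scalars only for $i\in X^\perp$, where
\begin{equation}\label{eq:perp}
\gamma_{\tau i}^{-1}C_i^\circ=\gamma_i^{-1}D_i^\circ=-q^{-(\al_i,\al_{\tau i})/2}E_{\tau i}.
\end{equation}
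Put $C_i=C_i^\circ+\sigma_i$ and $D_i=D_i^\circ+\sigma_i$ for $i\notin X$, and $C_k=D_k=0$ for $k\in X$.
Since $\theta\al_i=-\al_i$ whenever $\sigma_i\neq0$, we have
\begin{equation}\label{eq:B}
B_i=F_i+D_iK_i^{-1},\qquad\phi(B_i)=F_i+K_iC_i\qquad(i\in\aI).
\end{equation}

\subsection{The commutator identity}
The following lemma takes the place of the fundamental lemma of \cite{BK15,BW21}.

\begin{lemma}\label{lem:key}
For all $i,j\in\aI$ we have $r_j(C_i)=\ell_i(D_j)$.
This element lies in $U_X^+$, and it vanishes unless $j=\tau i$.
\end{lemma}

\begin{proof}
For $k\in X$, the elements $T_k(C_i)$ and $T_k^{-1}(D_j)$ lie in $U^+$, again by \cite[40.1.2]{Lus94}.
So by \ref{L2} both sides vanish if $i$ or $j$ is in $X$.
If $i,j\notin X$ and $j\ne\tau i$, both vanish for degree reasons.

Let $j=\tau i\notin X$. Applying $\phi$ to
\[
[F_i,D_j]K_j^{-1}=F_i\,\phi^{-1}(F_j)-q^{-(\al_i,\al_j)}\phi^{-1}(F_j)\,F_i
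\]
gives $\phi(F_i)F_j-q^{-(\al_i,\al_j)}F_j\phi(F_i)=K_i[C_i,F_j]$.
By \eqref{eq:comm}, this says
\[
\phi\big(r_i(D_j)K_i^{-1}K_j^{-1}-K_i\ell_i(D_j)K_j^{-1}\big)=K_iK_j\ell_j(C_i)-K_ir_j(C_i)K_j^{-1}.
\]
All four derivatives lie in $U_X^+$ by degree, so $\phi$ fixes them.
It also fixes $K_iK_j^{-1}$, by \eqref{eq:fixed}, and it sends $K_i^{-1}K_j^{-1}$ to $K_{w_X(\al_i+\al_j)}$.
The sum $\sum_\mu U^+K_\mu$ is direct, and comparing the components in $U^+K_iK_j^{-1}$ gives the claim.
\end{proof}

\section{Spectral K-matrices}\label{s:spectral}

In this section we construct an invertible $\B$-intertwiner on every shifted module.

\subsection{The quasi-K-matrix}
Let $\Lambda$ be the monoid generated by the $\al_i-\theta\al_i$ with $i\notin X$ and the $\al_i$ with $\sigma_i\ne0$.
Every $\mu\in\Lambda$ satisfies $\theta\mu=-\mu$, and is therefore orthogonal to all $\theta$-fixed elements.
In particular,
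\begin{equation}\label{eq:orth}
(\mu,\al_k)=0\quad(k\in X),\qquad(\mu,\al_i)=(\mu,\al_{\tau i})\quad(i\in\aI).
\end{equation}

\begin{theorem}[cf.~\cite{AV22}]\label{thm:quasi}
There is a unique series $\Up=\sum_\mu\Up_\mu$, with $\Up_\mu\in U^+_\mu$ and $\Up_0=1$, such that $\Up b=\phi(b)\Up$ for all $b\in\B$.
It is supported on $\Lambda$.
\end{theorem}

The proof occupies Sections~\ref{ss:rec} and \ref{ss:serre}.

\subsection{Proof of Theorem~\ref{thm:quasi}: the recursion}\label{ss:rec}
By \eqref{eq:comm} and \eqref{eq:B}, the equations $\Up B_i=\phi(B_i)\Up$ are equivalent to
\begin{equation}\label{eq:rec}
\ell_i(\Up_\mu)=(C_i\Up)_{\mu-\al_i},\qquad r_i(\Up_\mu)=(\Up D_i)_{\mu-\al_i}\qquad(i\in\aI)
\end{equation}
for all $\mu$.
The right-hand sides involve only components of smaller height, so \ref{L1} gives uniqueness.

Suppose that $\mu\in\Lambda$ and that $\Up_\mu$ satisfies \eqref{eq:rec}.
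Then $\Up_\mu$ commutes with the $K_h$ such that $\theta h=h$, and with $F_k$ for $k\in X$.
By Lemma~\ref{lem:sl2} and \ref{L3},
\begin{equation}\label{eq:UX}
\Up_\mu\text{ commutes with }U_X^+.
\end{equation}
It therefore suffices to find a solution of \eqref{eq:rec} supported on $\Lambda$.

Start with $\Up_0=1$ and $\Up_{\al_i}=(q_i-q_i^{-1})\sigma_iE_i$.
Let $\mu$ have height at least two, and assume that all components of smaller height have been found.
Denote the right-hand sides of \eqref{eq:rec} by $A_i$ and $A_i'$.
If $\mu\notin\Lambda$, they all vanish and we take $\Up_\mu=0$.

Let $\mu\in\Lambda$. By \eqref{eq:leibniz} and the induction hypothesis,
\begin{align*}
r_j(A_i)&=\big(C_i\Up D_j+r_j(C_i)\,K_j^{-1}\Up K_j\big)_{\mu-\al_i-\al_j},\\
\ell_i(A'_j)&=\big(C_i\Up D_j+K_i^{-1}\Up K_i\,\ell_i(D_j)\big)_{\mu-\al_i-\al_j}.
\end{align*}
These are equal, by Lemma~\ref{lem:key}, \eqref{eq:orth} and \eqref{eq:UX}.
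Hence $\langle A_i,yf_j\rangle=\langle A_j',f_iy\rangle$ for all $y$, and the two rules
\[
\zeta(f_iy)=\langle A_i,y\rangle,\qquad\zeta(yf_j)=\langle A'_j,y\rangle
\]
define the same linear form $\zeta$ on $\mathcal F_\mu$.
If $\zeta$ kills $\mathcal I_\mu$, then by \ref{L1} it is represented by an element $\Up_\mu\in U^+_\mu$, which solves \eqref{eq:rec}.
The two rules show that $\zeta$ kills $f_i\mathcal I$ and $\mathcal If_j$.
So it remains to show that $\zeta(\mathsf S_{ij})=0$ when $\mu=m\al_i+\al_j$, with $i\neq j$ and $m=1-a_{ij}$.

\subsection{Proof of Theorem~\ref{thm:quasi}: the Serre elements}\label{ss:serre}
If $i\in X$, then $A_i=A_i'=0$.
Every word in $\mathsf S_{ij}$ begins or ends with $f_i$, so $\zeta(\mathsf S_{ij})=0$.

Suppose $i\notin X$ and $j\in X$.
By \eqref{eq:orth}, $0=\mu(h_j)=(1-a_{ij})a_{ji}+2$, so $a_{ij}=a_{ji}=-1$.
For the other $k\in X$, the equation $\mu(h_k)=0$ gives $a_{ki}=a_{kj}=0$.
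Reading $\theta\mu=-\mu$ modulo $\QX$ gives $\tau i=i$.
This contradicts \ref{S2}, so the case does not occur.

Suppose $i,j\notin X$.
Then \eqref{eq:orth} gives $i,j\in X^\perp$, and so $\tau\mu=\mu$.
Either $i,j\in I_{\sf ns}$, or $j=\tau i$ and $a_{ij}=0$.
If $a_{ij}$ were odd, we would have $\tau j=j$ and, by \ref{P2}, $\sigma_j=0$.
The coefficient of $\al_j$ would then be even throughout $\Lambda$, which is false for $\mu$.
Hence $m$ is odd.

Let $*$ be the anti-automorphism of $U^+$, or of $\mathcal F$, which fixes the generators.
It exchanges $\ell_k$ and $r_k$, so it preserves the pairing.
By \eqref{eq:perp} and \ref{P1}, $C_k^*=D_k$ for $k=i,j$.
Thus in degrees $\nu\in\Z\al_i+\Z\al_j$ the map $*$ exchanges the two halves of \eqref{eq:rec}.
By induction on the height, $\Up_\nu^*=\Up_\nu$ for all such $\nu$ already treated.
It follows that $A_k^*=A_k'$ for $k=i,j$, and so $\zeta(y^*)=\zeta(y)$.
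Since $\mathsf S_{ij}^*=(-1)^m\mathsf S_{ij}=-\mathsf S_{ij}$, we get $\zeta(\mathsf S_{ij})=0$. \qed

\subsection{Twisting operators}\label{ss:twist}
Fix a grading $s$.
By a \emph{twisting operator} we mean an automorphism $\psi$ of $U$ with $\psi\circ\Sigma_z=\Sigma_{1/z}\circ\psi$, together with a $U$-isomorphism
\[
G_V(z)\colon V(z)^\phi\to V(z)^\psi=V^\psi(z^{-1})
\]
over $\F(z)$ for each module $V$.
Let $\Up_V(z)$ be the action of $\Up$ on $V(z)$, see Section~\ref{ss:shifts}.
It is invertible, since $\Up$ is.
By Theorem~\ref{thm:quasi}, the \emph{spectral K-matrix}
\begin{equation}\label{eq:K}
\cK_V(z)=G_V(z)\Up_V(z)\colon V(z)\to V^\psi(z^{-1})
\end{equation}
is a $\B$-isomorphism over $\F\lau z$.

This covers all the QSP-admissible twisting operators of \cite[Sec.~4.2]{AV}.
There $s$ is the indicator function of the $\tau$-orbit of the affine node, and $\psi=\Ad(\mathbf g\gamma^{-1})\circ\phi$.
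The operator $\mathbf g\gamma^{-1}$ is the product of a diagonal operator and the braid group operator $S_Y^{-1}S_X$, where $s$ vanishes on the subdiagram $Y$.
Such a $\psi$ acts on degrees by $-w_Y\tau$, so it inverts the shift.
We take for $G_V(z)$ the action of $\mathbf g\gamma^{-1}$ on $V(z)$.
By the uniqueness of $\Up$, \eqref{eq:K} is then the spectral K-matrix of \cite{AV}.

We shall also use the automorphism $\chi=\Ad(\gamma)\circ\omega\circ\tau$, which reverses the coproduct.
For every module $M$ over $\KK$,
\begin{equation}\label{eq:chi}
M^\phi\simeq M^\chi\qquad\text{and}\qquad(M^\chi)^\chi\simeq M.
\end{equation}
The first holds because $\phi=\chi\circ T_X^{-1}\circ\Ad(\xi)^{-1}$, and on any module $T_X$ and $\Ad(\xi)$ are conjugations by invertible operators.
The second follows from \eqref{eq:inner}, as $\chi^2$ equals $\gamma(\mu-\tau\mu)$ in degree $\mu$.

\section{Trigonometric K-matrices}\label{s:trig}

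In this section we state and prove the precise form of Theorem~\ref{thm:intro}.

\subsection{The main theorem}
Fix a QSP subalgebra $\B$, a grading $s$ and a twisting operator $\psi$.

\begin{theorem}\label{thm:main}
Let $V,W$ be irreducible modules.
\begin{enumerate}
\item Over $\F\lau z$, the space of $\B$-intertwiners $V(z)\to V^\psi(z^{-1})$ has dimension one.
\item We have $\cK_V(z)=g_V(z)\bK_V(z)$, where $g_V(z)\in\F\lau z$ and $\bK_V(z)\in\End(V)[z]$ is nowhere zero.
This determines $\bK_V(z)$ up to $\F^\times$.
\item The operators $\bK_V(z)$ and $\bK_W(w)$ satisfy \eqref{eq:RE}.
\end{enumerate}
\end{theorem}

The proof is given in Sections~\ref{ss:rigid}--\ref{ss:c}.
It uses the grading $s_X$ with $s_X(\al_i)=0$ for $i\in X$ and $s_X(\al_i)=1$ otherwise.
This grading satisfies $s_X\circ\theta=-s_X$, and for it
\begin{equation}\label{eq:limit}
z^{s_X(\al_i)}\Sigma_z(B_i)\in F_i+zU[z],\qquad\Up_V(0)=1.
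\end{equation}

\subsection{Endomorphisms of restricted modules}\label{ss:rigid}
Spaces of intertwiners are solution spaces of linear systems.
We shall use freely that their dimensions do not change under field extensions.

\begin{prop}\label{prop:rigid}
Let $L$ be a module over $\KK$, and $z$ an indeterminate over $\KK$.
Then $\End_\B(L(z))=\End_U(L)\ten\KK(z)$.
\end{prop}

\begin{proof}
Let $T\in\End(L)$ commute with all $F_i$. Then so do its weight components.
By Lemma~\ref{lem:sl2}, the weight $\la$ of a nonzero component satisfies $\la(h_i)\leqslant0$ for all $i$.
Since $\la(c)=0$, we get $\la=0$.
By the same lemma, $T$ commutes with all $E_i$.
Thus $\End_{U^-}(L)=\End_U(L)$.

One inclusion in the statement is clear, so it suffices to bound the dimension of the left-hand side.
By \eqref{eq:regrade} we may take $s=s_X$.
By \eqref{eq:limit}, the linear system $[T,z^{s_X(\al_i)}\Sigma_z(B_i)]=0$ is polynomial in $z$, and at $z=0$ it becomes $[T,F_i]=0$.
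Specialization cannot raise the rank, so $\dim\End_\B(L(z))\leqslant\dim\End_{U^-}(L)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}, parts (a) and (b)}
By Proposition~\ref{prop:rigid} and Schur's lemma, the $\B$-endomorphisms of $V(z)$ are scalars.
Since \eqref{eq:K} is an isomorphism, (a) follows.
The intertwining equations have coefficients in $\F(z)$, so their solution space is spanned by a rational matrix.
Rescale it so that its entries are polynomials with no common factor.
The result $\bK_V(z)$ is unique up to $\F^\times$, which proves (b). \qed

\subsection{Proof of Theorem~\ref{thm:main}, part (c)}\label{ss:c}
Set $M=V(z)$, $N=W(w)$, $M'=M^\psi$ and $N'=N^\psi$.
The two sides of \eqref{eq:RE} are the composites
\begin{align*}
&M\ten N\to M'\ten N\to N\ten M'\to N'\ten M'\to M'\ten N',\\
&M\ten N\to N\ten M\to N'\ten M\to M\ten N'\to M'\ten N',
\end{align*}
in which each arrow is either $\bK\ten1$ or $(1\,2)\circ\bR$.

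Their equality is unaffected by extending the field, rescaling the K-matrices, or replacing the four modules by isomorphic ones.
Now $M'\simeq M^\phi$, $N'\simeq N^\phi$, and the K-matrices are unique up to scalars.
So by \eqref{eq:regrade}, after adjoining roots of $z$ and $w$ and renaming the variables, we may assume that $s=s_X$ and $\psi=\phi$.
We put $w=uz$, work over $\F(u)\lau z$, and use $\Up_V(z)$ and $\Up_W(uz)$ as the K-matrices.

\smallskip
\emph{The two sides are proportional.}
Every arrow is a $\B$-isomorphism, because $\Delta(\B)\subset\B\ten U$.
We have $M\ten N=L(z)$ for the module $L=V\ten W(u)$ over $\F(u)$.
By \ref{R2} and Proposition~\ref{prop:rigid}, the left side of \eqref{eq:RE} is a scalar $\kappa$ times the right side.

\smallskip
\emph{The scalar is a root of unity.}
Since $\chi$ reverses the coproduct, $(\bR_{N^\chi M^\chi})_{21}$ intertwines $\Delta$ with $\Delta^{\rm op}$ on $M\ten N$.
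An $\eta$-top vector of $M$ or $N$ becomes $(-\eta\tau)$-top after pullback by $\chi$.
So Lemma~\ref{lem:top} gives $(\bR_{N^\chi M^\chi})_{21}=\bR_{MN}$.
The same holds with $M^\chi$ in place of $M$.
By \eqref{eq:chi},
\[
\det\bR_{N'M'}=\det\bR_{MN},\qquad\det\bR_{N'M}=\det\bR_{M'N}.
\]
The two sides of \eqref{eq:RE} thus have the same nonzero determinant.
Hence $\kappa$ is a root of unity, and in particular a constant.

\smallskip
\emph{The scalar is a power of $q$.}
Since $X\ne\aI$, the $\al_k$ with $k\in X$ are linearly independent in $\Pl$.
Choose an injective $\eta\colon\Pl\to\mathbb R$ which is positive on them, and $\eta$-top vectors $v\in V$ and $v'\in W$.
These are killed by the $E_k$ with $k\in X$.

For the grading $s_X$, only the $\Xi_\nu$ with $\nu\in\QX$ contribute to $R_{V^\phi W}(0)$.
So, for any weight vector $x\in V^\phi$, this operator multiplies $x\ten v'$ by an element of $q^\Q$.
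Taking $x$ to be $\eta$-top in $V^\phi$, Lemma~\ref{lem:top} gives $f_{V^\phi W}(0)\in q^\Q$.
Hence $\bR_{V^\phi W}$ is regular at $0$, and $\bR_{V^\phi W}(0)$ multiplies $v\ten v'$ by an element of $q^\Q$.
By symmetry, so does $\bR_{W^\phi V}(0)_{21}$.
We may therefore set $z=0$, and \eqref{eq:limit} yields
\[
\bR_{W^\phi V^\phi}(u)_{21}\,\bR_{V^\phi W}(0)=\kappa\,\bR_{W^\phi V}(0)_{21}\,\bR_{VW}(u).
\]
The vectors $v,v'$ are $\eta\theta$-top in $V^\phi,W^\phi$.
So by Lemma~\ref{lem:top} both factors depending on $u$ fix $v\ten v'$.
Evaluating on this vector gives $\kappa\in q^\Q$.
The only root of unity in $q^\Q$ is $1$, so $\kappa=1$. \qed

\section{Generic irreducibility}\label{s:irr}

This section is not used above.
We show that the level-zero argument of Proposition~\ref{prop:rigid} also recovers the irreducibility results of \cite[Sec.~6]{AV}, without appeal to \cite{Bow07,HJ12}.

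\subsection{Restriction to the nilpotent subalgebra}

\begin{prop}\label{prop:irr}
An irreducible module $V$ is irreducible over $U^-$.
\end{prop}

\begin{proof}
Let $S\subset V$ be $U^-$-stable, and order the weights by an injective $\eta\colon\Pl\to\mathbb R$.
The leading weight components of the vectors of $S$ span a $U^-$-stable subspace of the same dimension.
So we may assume that $S$ is spanned by weight vectors.

Let $S_{i,n}$ be its part of $h_i$-weight $n$.
The maps $F_i^n\colon S_{i,n}\to S_{i,-n}$ ($n\geqslant0$) are injective.
So the sum $\la$ of the weights of $S$, with multiplicities, satisfies $\la(h_i)\leqslant0$ for all $i$.
As $\la(c)=0$, equality holds, and all these maps are bijective.

Given $v\in S_{i,n}$ with $n\geqslant0$, choose $v'\in S_{i,n+2}$ with $F_i^{n+2}v'=F_i^{n+1}v$.
Then $v-F_iv'$ is killed by $F_i^{n+1}$, hence by $E_i$.
By descending induction on $n$ and the bijectivity above, $S$ is generated under $F_i$ by weight vectors killed by $E_i$.
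Thus $S$ is stable under every $E_i$, and so $S=0$ or $S=V$.
\end{proof}

\subsection{Restriction to QSP subalgebras}

\begin{corollary}
If $V$ is irreducible, then $V(z)$ is absolutely irreducible over $\B$, for every grading.
\end{corollary}

\begin{proof}
By \eqref{eq:regrade} we may take $s=s_X$.
By Proposition~\ref{prop:irr} and Burnside's theorem, some words in the $F_i$ form a basis of $\End(V)$.
By \eqref{eq:limit}, the same words in the $\Sigma_z(B_i)$ form a basis of $\End(V)(z)$.
\end{proof}

With the principal grading, the same proof applies to the modified nilpotent subalgebras of \cite[Sec.~6.1]{AV}.

\begin{thebibliography}{KOY19}

\bibitem[AV]{AV} A.~Appel and B.~Vlaar, \emph{Trigonometric K-matrices for finite-dimensional representations of quantum affine algebras}, arXiv:2203.16503.

\bibitem[AV22]{AV22} A.~Appel and B.~Vlaar, \emph{Universal K-matrices for quantum Kac--Moody algebras}, Represent. Theory \textbf{26} (2022), 764--824.

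\bibitem[BK15]{BK15} M.~Balagovi\'c and S.~Kolb, \emph{The bar involution for quantum symmetric pairs}, Represent. Theory \textbf{19} (2015), 186--210.

\bibitem[BK19]{BK19} M.~Balagovi\'c and S.~Kolb, \emph{Universal K-matrix for quantum symmetric pairs}, J. Reine Angew. Math. \textbf{747} (2019), 299--353.

\bibitem[BW18]{BW18} H.~Bao and W.~Wang, \emph{A new approach to Kazhdan--Lusztig theory of type B via quantum symmetric pairs}, Ast\'erisque \textbf{402} (2018).

\bibitem[BW21]{BW21} H.~Bao and W.~Wang, \emph{Canonical bases arising from quantum symmetric pairs of Kac--Moody type}, Compos. Math. \textbf{157} (2021), 1507--1537.

\bibitem[Bow07]{Bow07} J.~Bowman, \emph{Irreducible modules for the quantum affine algebra $U_q(\g)$ and its Borel subalgebra $U_q(\g)^{\geq0}$}, J. Algebra \textbf{316} (2007), 231--253.

\bibitem[Cha02]{Cha02} V.~Chari, \emph{Braid group actions and tensor products}, Int. Math. Res. Not. (2002), 357--382.

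\bibitem[CP95]{CP95} V.~Chari and A.~Pressley, \emph{A guide to quantum groups}, Cambridge University Press, 1995.

\bibitem[Che84]{Che84} I.~Cherednik, \emph{Factorizing particles on a half-line and root systems}, Theoret. and Math. Phys. \textbf{61} (1984), 977--983.

\bibitem[Che92]{Che92} I.~Cherednik, \emph{Quantum Knizhnik--Zamolodchikov equations and affine root systems}, Comm. Math. Phys. \textbf{150} (1992), 109--136.

\bibitem[DG02]{DG02} G.~Delius and A.~George, \emph{Quantum affine reflection algebras of type $d_n^{(1)}$ and reflection matrices}, Lett. Math. Phys. \textbf{62} (2002), 211--217.

\bibitem[DM03]{DM03} G.~Delius and N.~MacKay, \emph{Quantum group symmetry in sine-Gordon and affine Toda field theories on the half-line}, Comm. Math. Phys. \textbf{233} (2003), 173--190.

\bibitem[Dri86]{Dri86} V.~Drinfeld, \emph{Quantum groups}, Proc. ICM (Berkeley, 1986), Amer. Math. Soc., 1987, 798--820.

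\bibitem[FR92]{FR92} I.~Frenkel and N.~Reshetikhin, \emph{Quantum affine algebras and holonomic difference equations}, Comm. Math. Phys. \textbf{146} (1992), 1--60.

\bibitem[HJ12]{HJ12} D.~Hernandez and M.~Jimbo, \emph{Asymptotic representations and Drinfeld rational fractions}, Compos. Math. \textbf{148} (2012), 1593--1623.

\bibitem[Jim86]{Jim86} M.~Jimbo, \emph{Quantum R matrix for the generalized Toda system}, Comm. Math. Phys. \textbf{102} (1986), 537--547.

\bibitem[KS95]{KS95} D.~Kazhdan and Y.~Soibelman, \emph{Representations of quantum affine algebras}, Selecta Math. (N.S.) \textbf{1} (1995), 537--595.

\bibitem[Kol14]{Kol14} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. \textbf{267} (2014), 395--469.

\bibitem[KY26]{KY26} S.~Kolb and M.~Yakimov, \emph{Short star products for quantum symmetric pairs and applications}, arXiv:2603.06132.

\bibitem[KOY19]{KOY19} A.~Kuniba, M.~Okado and A.~Yoneyama, \emph{Reflection $K$ matrices associated with an Onsager coideal of $U_p(A^{(1)}_{n-1})$, $U_p(B^{(1)}_n)$, $U_p(D^{(1)}_n)$ and $U_p(D^{(2)}_{n+1})$}, arXiv:1904.05653.

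\bibitem[Lus94]{Lus94} G.~Lusztig, \emph{Introduction to quantum groups}, Birkh\"auser, 1994.

\bibitem[RV20]{RV20} V.~Regelskis and B.~Vlaar, \emph{Quasitriangular coideal subalgebras of $U_q(\g)$ in terms of generalized Satake diagrams}, Bull. Lond. Math. Soc. \textbf{52} (2020), 693--715.

\bibitem[Skl88]{Skl88} E.~Sklyanin, \emph{Boundary conditions for integrable quantum systems}, J. Phys. A \textbf{21} (1988), 2375--2389.

\end{thebibliography}

\end{document}
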